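\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Recovering Causal Effects When Adoption Is Detected from Output
\\[0.5em]
\large Root-$n$ Estimation under Arbitrary Serial Dependence,\\ and the Limits of Parallel Trends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} \citet{rbb} show that an event study which dates the adoption of large language models (LLMs) by an author's first flagged paper reports productivity gains even when there are none. They leave open whether the true effect can be recovered. We answer this question in a count model where latent productivity has arbitrary serial dependence and the detector has unknown, author-specific error rates. Under parallel trends, the effects by true adoption cohort and month are point identified. Suppose further that productivity shocks are independent of author characteristics, including the adoption date, and that the effect is common within each cohort and month. A closed-form estimator that compares flags on papers with matched submission dates then recovers the effects at rate $n^{-1/2}$ from $n$ authors. With heterogeneous effects it recovers a positively weighted average at the same rate. If either additional condition is dropped, the minimax error for the usual cohort effect becomes $n^{-\Theta(1/\log\log n)}$, slower than any power of $n$, even with a perfect detector.

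\newpage

\section*{Introduction}

\citet{kusumegi2025} estimate how preprint output changes after researchers adopt LLMs, inferring adoption from a detector applied to the preprints themselves. \citet{rbb} show that the resulting dates are selected on output, which creates a positive event-study path under no effect. They do not separate the causal part of the estimate from the mechanical part. In reply, \citet{kusumegi2026} report that a positive association survives a rate-matched placebo and four alternative designs, but they do not claim that these estimates are causal. The exchange leaves a basic question unanswered. Suppose that a difference-in-differences (DiD) analysis would be valid if adoption dates were known. Can its result be recovered from papers and flags, and how accurately?

We give two results. First, we construct an estimator of the event study around the \emph{true} adoption dates. It assigns no date to any author, needs no validation data, and converges at the usual rate however persistent or nonstationary productivity is. Second, we determine what happens when its two identifying conditions are weakened. The effect stays identified, but no estimator converges at any polynomial rate. Our upper and lower bounds agree up to constants in the exponent.

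Earlier work on misclassified treatment in DiD gives bias formulas and bounds \citep{denteh}, or corrections under homogeneous misclassification probabilities \citep{augustin}. Here the dating error depends on the outcome itself. \citet{iannelli} show that bursts of activity can confound event studies with observed event times. Our lower bounds have a different source, since they hold without confounding.

Several of our tools are established. Conditioning on event locations to remove an unknown baseline intensity is the idea of \citet{diggle}, applied to pairs of events by \citet{hessellund}. One design in \citet{kusumegi2026} also matches on output, in the detection month. Identifiability of Poisson mixtures is classical \citep{teicher}. Polynomial estimators and moment-matching lower bounds come from \citet{lepski} and, for Poisson counts with an unseen zero class, from \citet{wuyang}. Our contributions are the causal estimators and the construction of causal models that these data cannot tell apart.

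\section*{Identification problem and estimator}

\paragraph{Data and target.} We observe $n$ independent and identically distributed authors over months $t=1,\dots,T$, with $T$ fixed, and we omit the author index. An author submits $y_t$ papers in month $t$, of which $F_t$ are flagged. The technology is unavailable through month $T_0\ge1$. The unobserved adoption month $G$ takes each value in $\mathcal G=\{T_0+1,\dots,T,\infty\}$ with positive probability. Write $D_t=\one\{G\le t\}$.

Productivity without adoption is $\lambda_t^0>0$. Actual productivity is $\lambda_t=\lambda_t^0\xi_t$, where the individual effect $\xi_t>0$ equals one for $t<G$. Both productivities have finite means. A paper from month $t$ is flagged with probability
\[
p_t=p+\Delta D_t .
\]
The false-positive rate $p$ and the increment $\Delta>0$ are unknown random variables, specific to the author. Given all these latent variables, the $y_t$ are independent $\mathrm{Poisson}(\lambda_t)$ and papers are flagged independently. The latent path has an arbitrary joint distribution over time, so observed output can be overdispersed and correlated at every lag. The target is the effect on cohort $g$ in month $t$,
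\[
\gamma_{g,t}=\log\frac{\E[\lambda_t\mid G=g]}{\E[\lambda^0_t\mid G=g]} .
\]
It is the proportional version of the cohort--time effect of \citet{cs}. Averages over cohorts with $t-g=k$ give the event-study path.

\paragraph{Three assumptions.} We consider combinations of the following.
\begin{description}
\item[(PT)] \emph{Parallel trends.} $\E[\lambda^0_t\one\{G=g\}]=c_g\delta_t$ for some positive constants $c_g$ and $\delta_t$.
\item[(FE)] \emph{Selection on fixed effects.} $\lambda^0_t=\alpha\varepsilon_t$, where the positive shock path $(\varepsilon_1,\dots,\varepsilon_T)$ is independent of the author's type $\theta=(\alpha,G,(\xi_t)_t,(p_t)_t)$.
\item[(CE)] \emph{Common effects.} $\xi_t=e^{\gamma_{g,t}}$ for every author in cohort $g$.
\end{description}
Assumption (PT) is the usual basis for Poisson DiD \citep{wooldridge}. Assumption (FE) implies (PT); see \citet{ghanem} on selection mechanisms that lead to parallel trends. It leaves the distribution of the shock path unrestricted, and the components of $\theta$ may be dependent in any way. For example, prolific authors may adopt earlier and be harder to detect. Assumption (CE) allows any pattern of effects across cohorts and months.

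\paragraph{Why the usual comparison is unavailable.} Let $m(g,t)=\E[\lambda_t\one\{G=g\}]$. Under (PT),
\begin{equation}\label{eq:did}
\gamma_{g,t}=\log\frac{m(g,t)\,m(\infty,1)}{m(g,1)\,m(\infty,t)} .
\end{equation}
If $G$ were observed, sample means would estimate this at rate $n^{-1/2}$. But even a perfect detector says nothing in a month without papers. It reveals how many papers adopters wrote that month, and not how many adopters there were. A larger effect on fewer adopters gives the same total. Looking at other months to classify the silent authors selects on their productivity in those months, which is correlated with the outcome.

\paragraph{Matching on submission dates.} Our solution is to impose the same selection on both arms of the comparison. For a list of months $S=(t_1,\dots,t_k)$, with repetitions allowed, let $N(S)$ count the author's ordered $k$-tuples of distinct papers with these dates. Let $N_j(S)$ count those whose $j$th paper is flagged. Under (FE),
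\begin{equation}\label{eq:match}
\E[N(S)\mid\theta]=\kappa(S)\,\alpha^k\prod_{i=1}^k\xi_{t_i},
\qquad
\E[N_j(S)\mid\theta]=p_{t_j}\,\E[N(S)\mid\theta],
\end{equation}
where $\kappa(S)=\E\prod_i\varepsilon_{t_i}$. Trends and serial dependence enter only through $\kappa(S)$. They cancel from any ratio of expected flag contrasts computed on the same list.

Fix a cohort $g$, months $s<g\le v<w\le T$, and an outcome month $t\le v$. For $r\in\{s,t\}$, put
\[
S_r=(g-1,\,g,\,v,\,w,\,r),\qquad
A_r=N_2(S_r)-N_1(S_r),\qquad
B_r=N_4(S_r)-N_3(S_r).
\]
An author's flag probability rises between $g-1$ and $g$ only if $G=g$. Thus $A_r$ isolates the treated cohort in expectation. Likewise, $B_r$ isolates authors with $v<G\le w$, who are still untreated in months $s$ and $t$. With bars denoting sample means, the estimator is
\begin{equation}\label{eq:est}
\hat\gamma_{g,t}=\log\frac{\bar A_t/\bar B_t}{\bar A_s/\bar B_s},
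\end{equation}
set to zero if one of the four means is not positive.

\begin{theorem}[Root-$n$ estimation]\label{thm:est}
Assume \textup{(FE)}.
\begin{enumerate}
\item[(a)] If the counts have finite tenth moments, then $\sqrt n(\hat\gamma_{g,t}-\gamma^W_{g,t})$ converges to a centered normal distribution, where
\[
\gamma^W_{g,t}=\log\frac{\E[W\xi_t]}{\E[W]},
\qquad
W=\alpha^5\,\Delta\,\xi_g\xi_v\xi_w\,\one\{G=g\}\ \ge 0 .
\]
\item[(b)] If \textup{(CE)} also holds, then $\gamma^W_{g,t}=\gamma_{g,t}$. Hence \eqref{eq:est} recovers every effect with $g\le t<T$.
\item[(c)] Suppose that \textup{(CE)} holds and that the unknown rates $(p,\Delta)$ are the same for all authors. Then every effect with $g\le t\le T$ has a root-$n$, asymptotically normal estimator that uses only single papers and pairs of papers. Finite fourth moments suffice.
\end{enumerate}
\end{theorem}

The pair estimator and standard errors are given in Materials and Methods. All proofs are in the Supplementary Materials. Because $W\ge0$, the limit in (a) cannot have the wrong sign when all individual effects share a sign. For $t<g$ the limit is zero, which gives a pre-trend test in true event time.

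\paragraph{Bursts and self-excitation.} Theorem~\ref{thm:est} extends beyond Poisson sampling. Let the monthly numbers of an author's ideas have \emph{any} joint distribution independent of $\theta$, including clustered and self-exciting ones. Let each idea in month $t$ independently become a paper with probability $\alpha\xi_t\le1$, and let flags be drawn as before. Then \eqref{eq:match} holds with $\kappa(S)$ equal to the expected number of tuples of ideas with dates $S$. The theorem follows unchanged whenever $\kappa(S)>0$ for the lists used.

\section*{Minimax rates and placebo exercises}

Assumptions (FE) and (CE) are stronger than an analysis with observed dates requires. We now measure the cost of dropping them.

Fix $0<a<b$, $\Delta_0\in(0,1]$ and $0<\tau\le1/(2|\mathcal G|)$. Consider models in which $a\le\lambda_t\le b$ for all $t$, $\Delta\ge\Delta_0$, and every cohort has probability at least $\tau$. Fix $T_0<g\le t<T$. For a set $\mathcal A$ of assumptions, define
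\[
R_n(\mathcal A)=\inf_{\tilde\gamma}\ \sup\ \E\,|\tilde\gamma-\gamma_{g,t}| .
\]
The infimum is over all estimators, and the supremum is over all such models that satisfy $\mathcal A$.

\begin{theorem}[Identification and minimax rates]\label{thm:rates}
\leavevmode
\begin{enumerate}
\item[(a)] Under \textup{(PT)}, the distribution of the data determines every $\gamma_{g,t}$. The bounds $a,b,\Delta_0,\tau$ are not needed for this.
\item[(b)] There are constants $c,C>0$ such that, for all large $n$,
\[
c\,n^{-1/2}\le R_n(\mathrm{FE},\mathrm{CE})\le C\,n^{-1/2},
\]
while each of $R_n(\mathrm{PT},\mathrm{CE})$, $R_n(\mathrm{FE})$ and $R_n(\mathrm{PT})$ lies between
\[
n^{-C/\log\log n}\qquad\text{and}\qquad n^{-c/\log\log n}.
\]
The lower bounds hold even if the detector is known to be perfect, with $p=0$ and $\Delta=1$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
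\toprule
 & Common effects & Heterogeneous effects\\
\midrule
Selection on fixed effects & $n^{-1/2}$ & $n^{-\Theta(1/\log\log n)}$\\
Parallel trends only & $n^{-\Theta(1/\log\log n)}$ & $n^{-\Theta(1/\log\log n)}$\\
\bottomrule
\end{tabular}
\caption{\textbf{Minimax error for $\gamma_{g,t}$ when adoption is detected from output.} With observed adoption dates, all four entries would be $n^{-1/2}$.}
\label{tab}
\end{table}

Table~\ref{tab} is the same for a perfect detector as for one with unknown author-specific errors. The slow rate comes from months without papers, so a better detector cannot remove it. We draw three lessons for empirical work.

\paragraph{1. Placebos cannot replace assumptions.} The lower bound under (PT) is not confined to a special worst case. It holds around any constant-effect model with common detector rates whose productivity density is bounded below on a small cube in every cohort. For a nondegenerate closed interval $I\subseteq[a,b]$, let $Q$ be the distribution under which $G$ is uniform on $\mathcal G$, each $\lambda_t$ is uniform on $I$, and all are independent.

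\begin{proposition}\label{prop:twin}
Let $P$ be a model with $\lambda_t\in[a,b]$, parallel trends, detector rates common to all authors, and $\xi_t=e^{\beta D_t}$. Suppose that its distribution of $(G,\lambda_1,\dots,\lambda_T)$ is at least $c_0Q$ for some $c_0>0$. There are $C$ and $n_0$, depending only on $(T,a,b,I,c_0)$, with the following property. For $n\ge n_0$ and $|\gamma|\le n^{-C/\log\log n}$, there is a model $P'$ such that:
\begin{enumerate}
\item[(i)] $P'$ has $\lambda_t\in[a,b]$, parallel trends, the same detector, and $\xi_t=e^{(\beta+\gamma)D_t}$;
\item[(ii)] $G$ has the same distribution under $P$ and $P'$, and so does $(y_1,\dots,y_T)$;
\item[(iii)] the two distributions of the full sample of papers and flags are within $1/n$ in total variation.
\end{enumerate}
\end{proposition}

Consider a test of no effect whose power tends to one against such models when $\beta=n^{-c}$, for some fixed $c>0$. Taking $\gamma=-\beta$ shows that it also rejects with probability tending to one in models where trends are parallel and adoption affects nobody. By (ii), placebos based on random flags or on the months before $T_0$ have exactly the same distribution in the two cases. No test with this much power is therefore uniformly valid under parallel trends alone, whichever placebos it passes.

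\paragraph{2. Heterogeneous effects force a choice.} In the models that give the lower bound for $R_n(\mathrm{FE})$, adoption is independent of untreated productivity. Even then, the usual cohort effect has no estimator with a uniform polynomial rate. An analyst who wants root-$n$ accuracy under (FE) alone must accept a different target, such as the weighted average in Theorem~\ref{thm:est}(a).

\paragraph{3. Testing needs no model of the detector.} Under (FE), identity \eqref{eq:match} holds for arbitrary author-specific paths $(p_t)_t$. This allows for drifting vocabulary and for changing intensity of LLM use. For distinct months $s,t,u$ with $s\le T_0$, it gives
\begin{equation}\label{eq:test}
\frac{\E[F_uy_t]}{\E[y_uy_t]}-\frac{\E[F_uy_s]}{\E[y_uy_s]}
=\frac{\mathrm{Cov}_*(\xi_t,p_u)}{\E_*[\xi_t]},
\end{equation}
where a star denotes weighting of authors by $\alpha^2\xi_u$. The left side compares flag rates of month-$u$ papers according to the date of another paper by the same author. It is zero if adoption has no effect. It is positive if authors with larger gains tend to be flagged more often. With finite fourth moments, its sample version is asymptotically normal by the delta method.

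\section*{Discussion}

The bias described by \citet{rbb} can be removed without dating adoption, calibrating the detector, or restricting the persistence of productivity. Doing so at the usual rate requires more than parallel trends. Assumptions (FE) and (CE) suffice, and neither can simply be dropped. Theorem~\ref{thm:rates} does not rule out other sufficient conditions.

These conditions have substantive content. Assumption (FE) excludes adoption in response to a productivity shock, and it excludes shock distributions that vary with the author's type. Theorem~\ref{thm:est} also takes an author's flag probability to be constant after adoption. The test \eqref{eq:test} does not need this. We treat authors as independent, which ignores coauthorship.

We have not applied the estimators to the arXiv panel, and our results do not show that any published estimate is spurious. The lower bounds are asymptotic, with constants that we have not optimized. Estimator \eqref{eq:est} gives heavy weight to prolific authors and may be imprecise in sparse monthly data. The pair estimator and the test \eqref{eq:test} are the natural starting points for a reanalysis.

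\section*{Materials and Methods}

\paragraph{Tuple counts and standard errors.} Write $(y)_k=y(y-1)\cdots(y-k+1)$. If month $r$ appears $k_r$ times in $S$, then $N(S)=\prod_r(y_r)_{k_r}$ and $N_j(S)=N(S)F_{t_j}/y_{t_j}$, with $0/0=0$. The asymptotic variance in Theorem~\ref{thm:est}(a) is the variance of
\begin{equation}\label{eq:if}
\frac{A_t}{\E A_t}-\frac{B_t}{\E B_t}-\frac{A_s}{\E A_s}+\frac{B_s}{\E B_s}.
\end{equation}
Its sample analogue is consistent.

\paragraph{Pair estimator.} When $(p,\Delta)$ are common to all authors, they are given by
\begin{equation}\label{eq:rates}
p=\frac{\E F_1}{\E y_1},\qquad
\Delta=\frac{\E[(F_T)_2-2pF_T(y_T-1)+p^2(y_T)_2]}{\E[F_T(y_T-1)-p\,(y_T)_2]} .
\end{equation}
Put $\tilde N_j=(N_j-pN)/\Delta$. For $t>T_0$ and $T_0\le u\le t$, define
\[
H_{u,t}=\frac{\E[\tilde N_2(u,t)-\tilde N_1(u,t)]}{\E[N(u,t)-\tilde N_2(u,t)]},
\qquad
O_t=\frac{\E[\tilde N_2(t,t)]}{\E[N(t,t)-\tilde N_2(t,t)]},
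\]
and let $h_{g,t}=H_{g-1,t}-H_{g,t}$. Start from $\Omega_{T_0}=1$. For $t=T_0+1,\dots,T$, solve the first equation below for $\Omega_t\in(0,\Omega_{t-1})$, and then evaluate the second:
\begin{equation}\label{eq:pair}
O_t=\Omega_t\sum_{g=T_0+1}^t\frac{h_{g,t}^2}{\Omega_{g-1}-\Omega_g},
\qquad
\gamma_{g,t}=\log\frac{h_{g,t}\,\Omega_t}{\Omega_{g-1}-\Omega_g}.
\end{equation}
The estimator replaces each expectation by a sample mean.

\paragraph{Estimator under parallel trends alone.} Let $M(u,t)=\E[\lambda_t\one\{G>u\}]$ for $T_0\le u\le T$. Then
\begin{equation}\label{eq:Mm}
m(g,t)=M(g-1,t)-M(g,t)\quad(g\le T),\qquad m(\infty,t)=M(T,t).
\end{equation}
Given the latent variables, the $2T$ counts $F_r$ and $y_r-F_r$ are independent Poisson variables with means $\mu_r^+=\lambda_rp_r$ and $\mu_r^-=\lambda_r(1-p_r)$. Define
\[
Z_u=\frac{\mu_u^+\mu_1^--\mu_1^+\mu_u^-}{b^2}=\frac{\lambda_1\lambda_u\Delta D_u}{b^2},
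\qquad
d=\Bigl\lfloor\frac{\log n}{8\log\log n}\Bigr\rfloor .
\]
Expand $(\mu_t^++\mu_t^-)(1-Z_u)^d$ into monomials. In each monomial, replace $(\mu_r^+)^k$ by $(F_r)_k$ and $(\mu_r^-)^k$ by $(y_r-F_r)_k$. Let $\hat M(u,t)$ be the sample mean of the result. Compute $\hat m$ from \eqref{eq:Mm}, raise any value below $a\tau$ to $a\tau$, and substitute into \eqref{eq:did}.

\section*{Supplementary Materials}

\subsection*{Proofs of the Estimation and Minimax Results}

\subsubsection*{Setup}

Write $J=|\mathcal G|$ and $\pi_j(x)=e^{-x}x^j/j!$. Constants $c,C>0$ do not depend on $n$ and may change from line to line. The lower bounds use two standard facts of the kind employed by \citet{wuyang}. The first produces a signed distribution of positive productivities whose moments imitate a mass at zero. The second shows that such a distribution has almost no effect on positive counts.

\begin{lemma}\label{lem:phi}
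Let $\rho$ be uniform on a nondegenerate compact interval in $(0,\infty)$. There is $C>1$ such that, for every integer $L\ge1$, some function $\varphi$ on this interval satisfies
\[
|\varphi|\le1,\qquad \int x^k\varphi\,d\rho=0\quad(1\le k\le L),\qquad \eta:=\int\varphi\,d\rho=C^{-L}.
\]
\end{lemma}

\begin{proof}
Let $\ell$ map the interval affinely onto $[-1,1]$, and let $P_j$ be the Legendre polynomials. Put $K(x)=\sum_{j=0}^L(2j+1)P_j(\ell(0))P_j(\ell(x))$. By orthogonality, $\int fK\,d\rho=f(0)$ for every polynomial $f$ of degree at most $L$. We have $|P_j|\le1$ on $[-1,1]$ and $|P_j(z)|\le(2|z|)^j$ for real $|z|\ge1$. Hence $|K|\le(L+1)^2(2|\ell(0)|)^L\le C^L$ on the interval, with $C=8|\ell(0)|$. Take $\varphi=K/C^L$.
\end{proof}

\begin{lemma}\label{lem:tv}
Let $\nu$ be a signed measure on $[0,B]$ with total variation norm $\|\nu\|$, and suppose that $\int x^k\,d\nu=0$ for $1\le k\le L$. Then
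\[
\sum_{j\ge1}\Bigl|\int\pi_j\,d\nu\Bigr|\le\|\nu\|\sum_{k>L}\frac{(2B)^k}{k!}.
\]
\end{lemma}

\begin{proof}
Expand $\pi_j(x)=\sum_{k\ge j}(-1)^{k-j}\binom kj x^k/k!$. For $j\ge1$ there is no constant term, so only terms with $k>L$ survive integration. Now use $\sum_j\binom kj=2^k$.
\end{proof}

In the lower bounds we take $L=\lceil3\log n/\log\log n\rceil$. For fixed $B$, Stirling's formula gives
\begin{equation}\label{eq:L}
\sum_{k>L}\frac{(2B)^k}{k!}=n^{-3+o(1)},\qquad \eta\ge n^{-C/\log\log n}.
\end{equation}
We also use the two-point bound. If two models have targets that differ by $x$ and sample distributions within total variation distance $1/2$, then every estimator has expected absolute error at least $x/4$ in one of them.

\subsubsection*{Proof of Theorem~\ref{thm:est}}

\emph{The identity \eqref{eq:match}.} A $\mathrm{Poisson}(\lambda)$ count has $\E(y)_k=\lambda^k$. Given all latent variables, $N(S)$ therefore has mean $\prod_i\lambda_{t_i}=\alpha^k\prod_i\xi_{t_i}\varepsilon_{t_i}$. The $j$th paper of each tuple is flagged with probability $p_{t_j}$. Averaging over the shocks, which are independent of $\theta$, proves \eqref{eq:match}. In the model with an arbitrary process of ideas, each tuple of distinct ideas becomes a tuple of papers with probability $\alpha^k\prod_i\xi_{t_i}$, which gives the same identity. For $S=(u,t)$ with $u\ne t$, it yields $\E[F_uy_t]/\E[y_uy_t]=\E_*[\xi_tp_u]/\E_*[\xi_t]$. Since $\xi_s=1$ for $s\le T_0$, this also proves \eqref{eq:test}.

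\emph{Parts (a) and (b).} The detector model gives
\[
p_g-p_{g-1}=\Delta\one\{G=g\},\qquad p_w-p_v=\Delta\one\{v<G\le w\}.
\]
On $\{G=g\}$ we have $\xi_{g-1}=1$. On $\{G>v\}$ we have $\xi_{g-1}=\xi_g=\xi_v=\xi_r=1$ for $r\in\{s,t\}$. By \eqref{eq:match},
\[
\E A_r=\kappa(S_r)\,\E[W\xi_r],
\qquad
\E B_r=\kappa(S_r)\,\E\bigl[\alpha^5\Delta\,\xi_w\one\{v<G\le w\}\bigr].
\]
All these means are positive. The factor $\kappa(S_r)$ cancels in $\E A_r/\E B_r$, and the last expectation does not depend on $r$. Moreover, $W\xi_s=W$ because $s<g$. Hence
\[
\frac{\E A_t/\E B_t}{\E A_s/\E B_s}=\frac{\E[W\xi_t]}{\E[W]} .
\]
Each of $|A_r|$ and $|B_r|$ is bounded by a product of five counts, so it has a finite second moment by H\"older's inequality. The central limit theorem and the delta method give (a), with influence function \eqref{eq:if}. Under (CE), $W\xi_t=We^{\gamma_{g,t}}$. Taking $s=g-1$, $v=t$ and $w=T$ covers every $g\le t<T$, which proves (b).

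\emph{Part (c).} Nobody has adopted in month 1, so $p=\E F_1/\E y_1$. Conditioning on $(y_T,p_T)$ shows that the second ratio in \eqref{eq:rates} is
\[
\frac{\E[(y_T)_2(p_T-p)^2]}{\E[(y_T)_2(p_T-p)]}=\Delta,
\]
because $p_T-p=\Delta D_T$. By \eqref{eq:match}, $\E[\tilde N_j(S)\mid\theta]=D_{t_j}\E[N(S)\mid\theta]$.

Let $\omega_g=\E[\alpha^2\one\{G=g\}]/\E[\alpha^2]$ and $\Omega_t=\sum_{g>t}\omega_g$, where the sum includes $g=\infty$. Cohort $g$ contributes to $\E N(u,t)$ in proportion to $\omega_ge^{\gamma_{g,u}+\gamma_{g,t}}$, with $\gamma_{g,r}=0$ for $r<g$. Therefore
\[
H_{u,t}=\frac1{\Omega_t}\sum_{u<g\le t}\omega_ge^{\gamma_{g,t}},
\qquad
h_{g,t}=\frac{\omega_ge^{\gamma_{g,t}}}{\Omega_t},
\qquad
O_t=\frac1{\Omega_t}\sum_{g\le t}\omega_ge^{2\gamma_{g,t}} .
\]
Since $\omega_g=\Omega_{g-1}-\Omega_g$, the true values satisfy \eqref{eq:pair}.

Hold $\Omega_{T_0},\dots,\Omega_{t-1}$ fixed. As $\Omega_t$ ranges over $(0,\Omega_{t-1})$, the right side of the first equation in \eqref{eq:pair} increases from $0$ to $\infty$ with positive derivative. The solution is therefore unique, and it is smooth in the inputs by the implicit function theorem. By induction on $t$, each $\gamma_{g,t}$ is a smooth function of finitely many means of quadratic polynomials in the counts, near their true values. The delta method gives (c). \qed

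\subsubsection*{Identification and upper bounds in Theorem~\ref{thm:rates}}

\emph{Identification.} For $x_r,x_r'\in[0,1]$,
\[
\E\prod_r(1-x_r)^{F_r}(1-x_r')^{y_r-F_r}
=\E\exp\Bigl(-\sum_r(x_r\mu_r^++x_r'\mu_r^-)\Bigr).
\]
The data thus determine the Laplace transform of $(\mu_r^+,\mu_r^-)_r$ on a cube. By analyticity they determine it on the positive orthant, and hence they determine the distribution of this vector. Now $\lambda_r=\mu_r^++\mu_r^->0$ and $p_r=\mu_r^+/\lambda_r$. The date $G$ is the first month with $p_r\ne p_1$, or $\infty$ if there is none. So every $m(g,t)$ is identified, and \eqref{eq:did} proves (a).

\emph{Upper bound under (FE) and (CE).} The four means in \eqref{eq:est} have expectations at least $a^5\Delta_0\tau$ and variances at most $C/n$. Raise any mean below $a^5\Delta_0\tau$ to that value. The logarithm is Lipschitz above this level, so the expected error is at most $Cn^{-1/2}$.

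\emph{Upper bound under (PT).} The Poisson factorial moments give $\E\hat M(u,t)=\E[\lambda_t(1-Z_u)^d]$. We have $Z_u=0$ if $G>u$, and $a^2\Delta_0/b^2\le Z_u\le1$ otherwise. The bias is therefore at most
\[
b\,(1-a^2\Delta_0/b^2)^d\le n^{-c/\log\log n}.
\]
The absolute coefficients of the expanded polynomial sum to at most $2(1+2/b^2)^d$. Each product of falling factorials is at most $Y^{2d+1}$, where $Y=\sum_ry_r$. Also $\E Y^k\le k!\,\E e^Y\le k!\,e^{2Tb}$. The standard deviation of $\hat M(u,t)$ is thus at most
\[
n^{-1/2}\,C^d\sqrt{(4d+2)!}=n^{-1/4+o(1)}.
\]
Every $m(g,t)$ is at least $a\tau$. After truncation at that level, \eqref{eq:Mm} and \eqref{eq:did} multiply these errors by at most a constant. This bounds $R_n(\mathrm{PT})$. The classes defining $R_n(\mathrm{PT},\mathrm{CE})$ and $R_n(\mathrm{FE})$ are smaller, so the bound covers them too.

\subsubsection*{Proof of Proposition~\ref{prop:twin}}

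\emph{Step 1: the required cohort means.} Normalize $\sum_gc_g=1$ and put $C_t=\sum_{g\le t}c_g$. Under $P$, we have $m(g,t)=c_g\delta_te^{\beta\one\{g\le t\}}$. We raise the effect by $\gamma$ and lower the log-odds of $C_t$ by $\gamma$. Set
\[
k_t=1-C_t+e^{-\gamma}C_t,\qquad C_t'=e^{-\gamma}C_t/k_t,\qquad \delta_t'=k_t\delta_t .
\]
Let $c_g'=C_g'-C_{g-1}'$ for $g\le T$ and $c'_\infty=1-C_T'$. Define $m'(g,t)=c_g'\delta_t'e^{(\beta+\gamma)\one\{g\le t\}}$. Then
\[
\sum_{g\le t}m'(g,t)=\delta_tC_te^{\beta},\qquad
\sum_{g>t}m'(g,t)=\delta_t(1-C_t),
\]
and these are also the totals under $P$. Consequently the differences
\[
d_{u,t}=\sum_{g>u}\bigl(m'(g,t)-m(g,t)\bigr)
\]
vanish when $u=T_0$ and when $u=t$. The map $x\mapsto e^{-\gamma}x/(1-x+e^{-\gamma}x)$ fixes $0$ and $1$, and its derivative on $[0,1]$ lies in $[e^{-3|\gamma|},e^{3|\gamma|}]$. Hence $c_g'>0$ and $|\log(m'/m)|\le5|\gamma|$. Since $m\le b$, it follows that $|d_{u,t}|\le C|\gamma|$ for $|\gamma|\le1$.

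\emph{Step 2: a model with these means.} Let $\rho$ be uniform on $I$, and take $\varphi$ and $\eta$ from Lemma~\ref{lem:phi}. Put $\chi(x)=x-\int x'\,d\rho(x')$ and $\sigma^2=\int\chi^2\,d\rho$. For $T_0<u\le T$, let $u^+$ be the next element of $\mathcal G$, and define
\[
f_{u,t}=\bigl(\one\{G=u^+\}-\one\{G=u\}\bigr)\,\varphi(\lambda_u)\,\chi(\lambda_t),\qquad t\ne u .
\]
Independence under $Q$ and $\int\chi\,d\rho=0$ give, for $T_0\le u'\le T$ and all $t'$,
\begin{equation}\label{eq:biorth}
\int\lambda_{t'}\one\{G>u'\}\,f_{u,t}\,dQ=\frac{\eta\sigma^2}{J}\,\one\{u'=u,\ t'=t\}.
\end{equation}
Define the distribution of $(G,\lambda_1,\dots,\lambda_T)$ under $P'$ by
\[
dP'=dP+\sum_{u=T_0+1}^T\ \sum_{t\ne u}\zeta_{u,t}\,f_{u,t}\,dQ,
\qquad
\zeta_{u,t}=\frac{J\,d_{u,t}}{\eta\sigma^2}.
\]
If $|\gamma|\le c\eta$ for a small enough $c$, then $b\sum|\zeta_{u,t}|\le c_0\le1$. By \eqref{eq:L}, this covers the stated range of $\gamma$. Since $|f_{u,t}|\le b$ and $P\ge c_0Q$, the measure $P'$ is nonnegative. Each $f_{u,t}$ has mean zero under $Q$ given $G$, and also given the productivity path. Thus $P'$ is a probability distribution with the same two marginals as $P$, which proves (ii).

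By \eqref{eq:biorth}, passing from $P$ to $P'$ changes every $M(u,t)$ by $d_{u,t}$. This includes $u=T_0$ and $u=t$, where both quantities are zero. By \eqref{eq:Mm}, the cohort means under $P'$ are $m'(g,t)$. Complete the model by setting $\lambda_t^0=e^{-(\beta+\gamma)D_t}\lambda_t$. Then $\E'[\lambda_t^0\one\{G=g\}]=c_g'\delta_t'$, which proves (i).

\emph{Step 3: the data barely change.} Consider the signed measure that $f_{u,t}\,dQ$ induces on one author's data. For a fixed productivity path, the dates $G=u$ and $G=u^+$ differ only in the flag probability in month $u$. Their contributions therefore cancel exactly on $\{y_u=0\}$. On $\{y_u=j\}$ with $j\ge1$, integrating out $\lambda_u$ gives the factor $\int\pi_j\varphi\,d\rho$, and the remaining signed measure has norm at most $b$. By Lemma~\ref{lem:tv} and \eqref{eq:L}, one author's data distributions under $P$ and $P'$ differ in total variation by at most
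\[
b\sum_{u,t}|\zeta_{u,t}|\ \sum_{j\ge1}\Bigl|\int\pi_j\varphi\,d\rho\Bigr|\le n^{-3+o(1)}.
\]
The distance for $n$ independent authors is at most $n$ times as large. This proves (iii). \qed

\subsubsection*{Lower bounds in Theorem~\ref{thm:rates}}

All models in this part have a perfect detector.

\emph{Under (FE) and (CE).} Let $G$ be uniform, $\lambda_t^0=\sqrt{ab}$ and $\xi_t=e^{\beta D_t}$. For small $\beta$, the Kullback--Leibler divergence from the model with $\beta=0$ is at most $C\beta^2$ per author, even if $G$ is revealed. Take $\beta=cn^{-1/2}$ and apply Pinsker's inequality and the two-point bound.

\emph{Under (PT) and (CE).} Apply Proposition~\ref{prop:twin} with $I=[a,b]$, $P=Q$, $\beta=0$ and $\gamma=n^{-C/\log\log n}$. Both models belong to the class, and their targets differ by $\gamma$. The two-point bound gives the result for $R_n(\mathrm{PT},\mathrm{CE})$, and hence for $R_n(\mathrm{PT})$.

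\emph{Under (FE).} Let $\rho$ be uniform on $[1,\sqrt{b/a}]$, with moments $\rho_k$. Take $\varphi$ and $\eta$ from Lemma~\ref{lem:phi}. For $|z-1|\le\eta/2$, define
\[
d\rho^{(z)}=\Bigl(z-\frac{z-1}{\eta}\,\varphi\Bigr)\,d\rho .
\]
The density is nonnegative and integrates to one. The $k$th moment of $\rho^{(z)}$ is $z\rho_k$ for $1\le k\le L$.

Let $g$ be the target cohort, and let $q\ge1$ be the number of later elements of $\mathcal G$. For $z\in\{1,\ 1+\eta/(2J)\}$, put $z'=1/(1+(q+1)(z-1))$. Each of $z$, $1/z$ and $z'$ is within $\eta/2$ of one. Draw $(G,V)$ as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
Cohort $g'$ & $\Pr(G=g')$ & Distribution of $V$ given $G=g'$\\
\midrule
$g'<g$ & $1/J$ & $\rho^{(1/z)}$\\
$g'=g$ & $1/(Jzz')$ & $\rho^{(z')}$\\
$g'>g$ & $1/(Jz)$ & $V=1$\\
\bottomrule
\end{tabular}
\end{center}
The probabilities sum to one because $1/z'+q=(q+1)z$, and each is at least $1/(2J)\ge\tau$. Independently draw $X\sim\rho^{(z)}$. Set $\alpha=a$. For months $r<g$, let $\varepsilon_r=\xi_r=1$. For months $r\ge g$, let $\varepsilon_r=X$ and $\xi_r=V$.

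Both models satisfy (FE), have $\xi_r=1$ before adoption, and have $\lambda_r\in[a,b]$. Adoption is independent of untreated productivity. The target is $\gamma_{g,t}=\log(z'\rho_1)$, so it differs between the two models by at least $\log(1+\eta/J)\ge\eta/(2J)$.

It remains to compare the data. Let $Y=\sum_{r\ge g}y_r$. It is conditionally Poisson with mean $\Lambda=(T-g+1)aXV\le Tb$. For $1\le k\le L$,
\[
\E\bigl[(XV)^k\one\{G=g'\}\bigr]=
\begin{cases}\rho_k^2/J,& g'\le g,\\ \rho_k/J,& g'>g,\end{cases}
\]
for both values of $z$. Apply Lemma~\ref{lem:tv} to the difference between the two measures $\Pr(G=g',\Lambda\in\cdot)$. It shows that the absolute differences in $\Pr(G=g',Y=j)$, summed over all $g'$ and all $j\ge1$, are at most $n^{-3+o(1)}$.

The distribution of $\min(G,g)$ does not depend on $z$. By subtraction, the same bound therefore holds for the summed differences in $\Pr(\min(G,g)=g',Y=0)$. Given $(G,Y)$, the distribution of the data does not depend on $z$: earlier counts are independent $\mathrm{Poisson}(a)$, the $Y$ later papers fall uniformly over the remaining months, and $G$ determines the flags. When $Y=0$, this conditional distribution depends on $G$ only through $\min(G,g)$.

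One author's data distributions are thus within $n^{-3+o(1)}$ in total variation, and the sample distributions are within $n^{-2+o(1)}$. The two-point bound and \eqref{eq:L} give $R_n(\mathrm{FE})\ge n^{-C/\log\log n}$. This completes the proof of Theorem~\ref{thm:rates}. \qed

\subsubsection*{Working example}

Assume (FE), (CE) and a perfect detector. Consider the first cohort, $g=T_0+1$, in its adoption month. Among pairs of papers by the same author dated $(T_0,g)$, the odds that the second is flagged are $e^{\gamma_{g,g}}\omega_g/(1-\omega_g)$. Among pairs dated $(g,g)$, the odds are $e^{2\gamma_{g,g}}\omega_g/(1-\omega_g)$. Neither expression involves the shocks, and their ratio removes the unknown share of adopters:
\[
e^{\gamma_{g,g}}
=\frac{\E[F_g(y_g-1)]}{\E[(y_g-F_g)(y_g-1)]}
\Bigg/
\frac{\E[F_g\,y_{T_0}]}{\E[(y_g-F_g)\,y_{T_0}]} .
\]
This is the first step of \eqref{eq:pair}. It returns $\gamma_{g,g}=0$ under no effect, in the month where first-detection timing produces its largest spurious coefficient. In the Poisson example of \citet{rbb}, where flags are random with probability $p$, first-detection timing also produces a plateau of $-\log(1-p)$ in later months. Both ratios in \eqref{eq:test} equal $p$ in that example, so their difference is zero.

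\end{document}
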